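\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\LLL}{\mathrm{LLL}}
\newcommand{\Heff}{H^{\rm eff}}
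\newcommand{\Hmol}{H^{\rm mol}}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[The limiting spectrum for statistics transmutation]{Statistics transmutation in a filled Landau level: the limiting spectrum at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ tracer particles that are repelled, with a contact coupling $g$, by $N\to\infty$ fermions filling a lowest Landau level. Lambert, Lundholm and Rougerie computed the energy of a trial state in which the tracers behave as particles of the opposite statistics. They conjectured that this upper bound is optimal if $g\to\infty$ fast enough. For a confined bath we find the limit of each eigenvalue of the full Hamiltonian, for every $g\in(0,\infty]$. Fermionic tracers of mass $m$ become bosons of mass $m+2\pi/g$. Bosonic tracers become fermions of that mass if they have a weak mutual repulsion. Without it the conjecture fails: they form a gas of molecules of all sizes, whose species are counted by the Donaldson--Thomas invariants of the two-loop quiver.
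\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A particle that repels the fermions of a filled Landau level digs a hole in the liquid and drags it along. The resulting composite should differ from the bare particle in two ways \cite{ASW,LR}: its charge is reduced by that of a bath particle, and its exchange sign is reversed. Lambert, Lundholm and Rougerie \cite{LLR} exhibited both effects rigorously in the energy of a trial state, under a hypothesis that keeps the tracers apart.

A trial state gives only an upper bound. It leaves open whether the true low energy states are transmuted, how strong the coupling must be, and what happens when tracers are allowed to meet. We answer these three questions by computing the limiting spectrum.

\subsection{Model}

We identify $\R^2$ with $\C$ and, as in \cite{LLR}, take the field strength equal to the number $N$ of bath particles. The lowest Landau level $\LLL$ has the orthonormal basis
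\[
\varphi_k(z)=\sqrt{\frac{N^{k+1}}{\pi k!}}\,z^ke^{-N|z|^2/2},\qquad k\ge0 .
\]
Let $\LLL_{N'}$ be the span of the first $N'$ orbitals. Fix the number $n$ of tracers and an open disk $\Omega$ centered at $0$, of radius $r_\Omega<1$. On
\[
L^2_{\rm sym/asym}(\Omega^n)\otimes\textstyle\bigwedge^N\LLL_{N+n}
\]
we consider, in the sense of forms and with Dirichlet conditions,
\begin{multline}\label{eq:H}
H_N=g_N\sum_{k=1}^N\sum_{j=1}^n\delta(z_k-y_j)+\frac1{2m}\sum_{j=1}^n\Big[(-i\nabla_{y_j}-qNy_j^\perp)^2-2qN\Big]\\
+W(y_1,\dots,y_n)+\lambda_N\sum_{i<j}\one_{|y_i-y_j|\le N^{-1/2}} .
\end{multline}
The potential $W\in C(\overline\Omega{}^n)$ is real and symmetric, and $\lambda_N\ge0$. Throughout,
\[
g_N\to g\in(0,\infty],\qquad q=1+\beta/N\quad\text{with $\beta\in\R$ fixed}.
\]
This is the range of charges for which the effective problem does not depend on $N$. We allow $g_N=\infty$, which means restriction to the kernel of the first term.

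For $\lambda_N=0$, \eqref{eq:H} is the Hamiltonian of \cite{LLR} minus a constant. We have made explicit the confinement of the bath, which is implicit in the choice of trial state there. Some confinement is needed for a meaningful lower bound. Otherwise the bath can move away from the tracers, and the ground state energy tends to $\min W$ for either statistics. Section~\ref{sec:app} shows that a trapping potential can replace the orbital cutoff.

\subsection{Main results}

The trial state of \cite{LLR} is
\begin{equation}\label{eq:ansatz}
\Psi_\Phi=\Phi(\by)\,c_{\rm qh}(\by)\prod_{j,k}(y_j-z_k)\prod_{k<l}(z_k-z_l)\prod_ke^{-N|z_k|^2/2},\qquad \Phi=\widetilde\Phi\prod_{i<j}\frac{y_i-y_j}{|y_i-y_j|},
\end{equation}
where $c_{\rm qh}>0$ normalizes the bath for each $\by$. It belongs to our Hilbert space, and $\widetilde\Phi$ has the symmetry opposite to that of the tracers. Let
\[
T_{k,M}=\frac1{2M}\Big[(-i\nabla_y-k\beta y^\perp)^2-2k\beta\Big]
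\]
on $\Omega$, with Dirichlet conditions. By \cite[Theorem 1.1]{LLR}, if $\lambda_N=0$ and $\widetilde\Phi$ is smooth and vanishes linearly on the diagonals, the energy of $\Psi_\Phi$ is that of $\widetilde\Phi$ for $\sum_jT^{(j)}_{1,m}+W$, up to $O(\log N/N)$. Comment (6) after that theorem conjectures that the resulting upper bound is optimal when $g_N\to\infty$ fast enough. We know of no earlier matching lower bound in this regime.

Write $E_1(H)\le E_2(H)\le\cdots$ for eigenvalues counted with multiplicity.

\begin{theorem}[\textbf{Statistics transmutation at every coupling}]\label{thm:main}\mbox{}\\
Assume either that the tracers are fermions, or that they are bosons and $\lambda_N/\log N\to\infty$. Let
\[
\Heff=\sum_{j=1}^nT^{(j)}_{1,m_*}+W,\qquad m_*=m+\frac{2\pi}{g},
\]
act on $L^2_{\rm sym}(\Omega^n)$ in the first case and on $L^2_{\rm asym}(\Omega^n)$ in the second. Then, for every $\ell\geq 1$,
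\[
\lim_{N\to\infty}E_\ell(H_N)=E_\ell(\Heff).
\]
If $\Psi_N$ are normalized eigenfunctions for $E_\ell(H_N)$, then $\|\Psi_N-\Psi_\Phi\|\to0$ along a subsequence, where $\widetilde\Phi$ is an eigenfunction for $E_\ell(\Heff)$.
\end{theorem}

Bosons without repulsion behave differently. Define
\begin{equation}\label{eq:Pk}
\cP_k=\operatorname{span}\Big\{\prod_{\{i<j\}\notin G}(w_j-w_i):\ G\text{ a connected graph on }\{1,\dots,k\}\Big\},
\end{equation}
and let $d_k$ be the dimension of its subspace of symmetric polynomials. We introduce species of \emph{molecules} $(k,a)$, with $k\ge1$ and $1\le a\le d_k$. The species $(k,a)$ is fermionic for odd $k$ and bosonic for even $k$, and has kinetic energy $T_{k,M_{k,a}}$ for some mass $M_{k,a}$. Let $\Hmol$ be the direct sum, over all $(n_{k,a})$ with $\sum kn_{k,a}=n$, of the Hamiltonians with $n_{k,a}$ molecules of each species. Their potential energy is $W$, with the position of a molecule of size $k$ repeated $k$ times.

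\begin{theorem}[\textbf{Bosonic tracers form molecules}]\label{thm:mol}\mbox{}\\
There are masses $M_{k,a}\in[km,\infty)$, depending only on $m$ and $g$, such that for bosonic tracers with $\lambda_N=0$ and every $\ell\ge1$,
\[
\lim_{N\to\infty}E_\ell(H_N)=E_\ell(\Hmol).
\]
One has $M_{1,1}=m_*$ and $M_{2,1}=2m_*$. If $g=\infty$, then $M_{k,a}=km$ for all $k,a$.
\end{theorem}

We add several comments.

\medskip\noindent\textbf{(1)} For fermionic tracers the conjecture holds, and $g_N$ may diverge arbitrarily slowly. No assumption on tracer encounters is needed. The statistics is transmuted at any positive coupling, however weak; only the mass depends on $g$.

\medskip\noindent\textbf{(2)} For bosonic tracers, the case of \cite[Corollary 5.2]{LLR}, the conjecture is false, even within the ansatz \eqref{eq:ansatz}. The Fermi gas is only one summand of $\Hmol$, and Corollary~\ref{cor:false} shows that others can lie below it. Thus the hypothesis of linear vanishing on the diagonals excludes actual low energy states. A repulsion far below the natural energy scale $N$ removes them. The threshold $\log N$ cannot be lowered (Section~\ref{sec:app}).

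\medskip\noindent\textbf{(3)} The space $\cP_k$ is the slim subgraph space of the complete graph \cite{PS}. By \cite[Theorem 1.2]{RRT}, see also \cite{KRT}, $d_k$ is the numerical Donaldson--Thomas invariant of the two-loop quiver. Hence, by \cite{Re},
\[
d_k=\frac1{k^2}\sum_{j\mid k}(-1)^{k-j}\,\mathrm{M\ddot ob}(k/j)\binom{2j-1}{j-1}=1,\ 1,\ 1,\ 2,\ 5,\ 13,\ \dots
\]
The proofs do not use this formula.

\medskip\noindent\textbf{(4)} A mass renormalization for one impurity in a quantum Hall liquid was derived by Born--Oppenheimer perturbation theory in \cite{MMC}. The term $2\pi/g$ is of the form predicted there, and is the analogue of the magnetoexciton mass \cite{KH}. The molecule with $k=2$ is the borderline Aharonov--Casher mode \cite{AC} of one smeared flux quantum. Binding of quasi-holes through interactions within the bath, a different mechanism, is studied in \cite{LNWK}.

\medskip\noindent\textbf{(5)} We keep $n$ fixed, give no rate of convergence, and do not treat fixed $q\ne1$ or fractional fillings. For $g<\infty$ and $k\geq 3$ the masses are given by the variational problem \eqref{eq:mass}, which we do not solve in closed form.

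\subsection{Outline of the proof}

For frozen tracers the interaction has a gap, but it closes when two tracers meet. In Section~\ref{sec:red} we use the kinetic energy to compensate for this. A state of bounded energy is then close to \eqref{eq:ansatz}. In units of the magnetic length, it is described by a function $f$ for which
\[
\int\big(|f|^2+N|\db f|^2\big)\,\omega\quad\text{is bounded},\qquad\text{where }\ \omega\asymp\prod_{i<j}\big(1+|w_i-w_j|^2\big)^{-1}.
\]
Molecules come from holomorphic functions of the relative coordinates whose norm is finite or grows only logarithmically. In Section~\ref{sec:thr} we show that these form the space $\cP_k$, by power counting in Hepp sectors \cite{He}. The comparison weight has a plurisuperharmonic logarithm, so H\"ormander's estimate \cite{Ho} applies at all scales. This gives compactness without loss of mass (Section~\ref{sec:prof}). In Section~\ref{sec:mass} we identify the limiting energy by Tartar's method of oscillating test functions \cite{MT}.

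\section{Reduction to the quasi-hole ansatz}\label{sec:red}

\subsection{Notation}

We set $\eps=N^{-1/2}$, $w_j=y_j/\eps$, $\Omega_N=\Omega/\eps$, and $d\mu=e^{-\beta|\eps\w|^2}d\w$ on $\Omega_N^n$. Functions on $\Omega_N^n$ are extended by zero. We assume $N$ large, and constants are independent of $N$. Inner products are antilinear in the first argument. The function $0\le\chi\le1$ is smooth and radial, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$.

Let $\pi$ be a partition of the indices into $|\pi|$ blocks. We write $\w=\iota_\pi X+\xi$, where $X\in\C^\pi$ lists the barycenters of the blocks, $(\iota_\pi X)_j=X_B$ for $j\in B$, and
\[
\xi\in Y_\pi=\Big\{\xi:\sum_{j\in B}\xi_j=0\text{ for all }B\in\pi\Big\}.
\]
For a single block of size $k$ we write $Y_k$. We normalize $d\xi$ by $d\w=dX\,d\xi$, and regard functions of $\xi$ as functions of $\w$. Note that $\db_{X_B}=\sum_{j\in B}\db_j$. Let $\C^\pi_{\ne}$ be the set where the $X_B$ are distinct. Finally, $\Delta=\prod_{i<j}(w_j-w_i)$, and $\Delta_\pi$ is the product of the factors with $i,j$ in different blocks.

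\subsection{The hole representation}

Let $\kappa(w)=e^{-|w|^2/2}(w^k/\sqrt{k!})_{k\ge0}\in\ell^2$ be the coherent state and $\sa$ the lowering operator. The Weyl operators $\cW_X=\exp(X\sa^*-\bar X\sa)$ satisfy
\begin{equation}\label{eq:weyl}
\cW_X\kappa(w)=e^{i\operatorname{Im}(X\bar w)}\kappa(w+X),
\end{equation}
and tend weakly to $0$ as $X\to\infty$. On exterior powers, $\sa$ acts as a derivation and $\cW_X$ acts on every factor. For any number of variables put
\[
S(\w)=\frac{\kappa(w_1)\wedge\dots\wedge\kappa(w_n)}{\Delta(\w)},\qquad\omega=|S|^2,\qquad\omega_\pi(\xi)=\prod_{B\in\pi}\omega(\xi_B).
\]
We denote by $\kappa_N,S_N,\omega_N$ the same objects with $\kappa$ truncated to its first $N'=N+n$ coordinates. The estimates below use only that $\liminf N'/N>r_\Omega^2$, and they hold for $N'=\infty$ as well.

The particle-hole transformation identifies $\bigwedge^N\LLL_{N+n}$ with $\bigwedge^n\C^{N'}$. It turns the annihilation operator at $y=\eps w$ into $\pm\sqrt{N/\pi}\,\kappa_N(w)\wedge$. We also have, for real $b$ and $u\in H^1_0$,
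\begin{equation}\label{eq:bog}
\|(-i\nabla-by^\perp)u\|^2=4\|(\db+by/2)u\|^2+2b\|u\|^2 .
\end{equation}
Write $\Psi(\eps\w)=\eps^{-n}e^{-\beta|\eps\w|^2/2}U(\w)$ with $U\in H^1_0(\Omega_N^n;\bigwedge^n\C^{N'})$, and set
\[
D_j=\db_j+\frac{w_j}2,\qquad\sD^N_jU=\Big(\sqrt{\tfrac2m}\,D_jU,\ \sqrt{\tfrac{g_N}\pi}\,\kappa_N(w_j)\wedge U\Big),\qquad\cE_N(U)=N\int\sum_j|\sD^N_jU|^2d\mu .
\]
Then $\|\Psi\|^2=\int|U|^2d\mu$ and
\begin{equation}\label{eq:form}
\langle\Psi,H_N\Psi\rangle=\cE_N(U)+\int\Big(W(\eps\w)+\lambda_N\sum_{i<j}\one_{|w_i-w_j|\le1}\Big)|U|^2d\mu .
\end{equation}
The vector $S_N$ is symmetric in $\w$ and satisfies $\sD_j^NS_N=0$. By the Laplace expansion of the Vandermonde determinant in $N+n$ variables, $\Psi_\Phi$ corresponds to $\pm\Phi S_N/|S_N|$. Let $P(\w)$ be the orthogonal projection onto $S_N(\w)$.

\begin{lemma}[\textbf{The quasi-hole weight}]\label{lem:weight}\mbox{}
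\begin{enumerate}
\item[(i)] $\omega\asymp\prod_{i<j}(1+|w_i-w_j|^2)^{-1}$ on $\C^n$.
\item[(ii)] $|\Delta_\pi|^2\omega/\omega_\pi\to1$ uniformly as the least distance between points of different blocks tends to infinity.
\item[(iii)] Within distance $1$ of $\Omega_N^n$, we have $|\kappa_N(w_j)-\kappa(w_j)|\le e^{-cN}$ and $|S_N-S|\le e^{-cN}|S|$.
\item[(iv)] On $\Omega_N^n$, we have $\|\nabla P\|\le C$ and $\sum_j|\kappa_N(w_j)\wedge U|^2\ge c|\Delta|^2\omega\,|(1-P)U|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $e^{|\w|^2/2}S$ is the exterior product of the divided differences of orders $0,\dots,n-1$ of the entire function $e^{|w|^2/2}\kappa(w)$. Their first $n$ coordinates form an invertible triangular matrix. So $S$ is smooth, decomposable and nowhere zero. Let $L(\w)\subset\ell^2$ be the subspace it represents. By \eqref{eq:weyl}, $\omega$ is translation invariant.

From any sequence of configurations we can extract a subsequence and a partition $\rho$ such that $\xi$ converges and all $|X_B-X_{B'}|\to\infty$. The spaces $L(\w_B)=\cW_{X_B}L(\xi_B)$ then become orthogonal. Since
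\begin{equation}\label{eq:factor}
\Delta_\rho S=\pm\textstyle\bigwedge_{B\in\rho}S(\w_B),
\end{equation}
we get $|\Delta_\rho|^2\omega=(1+o(1))\omega_\rho(\xi)$, and $\omega_\rho(\xi)$ has a positive limit. No sequence can therefore violate (i). Applying the same fact also to each block of $\pi$ gives (ii).

The number $|\kappa-\kappa_N|^2$ is the probability that a Poisson variable of mean $|w|^2$ is at least $N'$, so it is exponentially small. Hence so is $|\Delta||S-S_N|$. To remove $\Delta$, apply the mean value property of $e^{|\w|^2/2}(S-S_N)$ on a circle $\w+t(1,2,\dots,n)$. We choose $|t|\in[1/N,2/N]$ at distance at least $c/N$ from the moduli of the zeros of $\Delta$ on this line. Then $|\Delta|\ge N^{-C}$ on the circle, and the Gaussian varies by a bounded factor. Since $|S|\ge N^{-C}$, (iii) follows.

For $\w_0\in\Omega_N^n$, the map $e^{|\w|^2/2-\bar\w_0\cdot\w+|\w_0|^2/2}S_N$ is holomorphic and has norm $e^{|\w-\w_0|^2/2}|S_N|$. By (i) and (iii), this norm is at most $C|S_N(\w_0)|$ for $|\w-\w_0|\le1$. Cauchy's estimate bounds $\nabla P(\w_0)$.

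Finally, for distinct points let $s_1,\dots,s_n\le n$ be the eigenvalues of the Gram matrix of the $\kappa_N(w_j)$. Their product is $|\Delta|^2\omega_N$. For a suitable orthonormal basis $(u_i)$ of the span,
\[
\sum_j|\kappa_N(w_j)\wedge U|^2=\sum_is_i|u_i\wedge U|^2\ge(\min_is_i)\,|(1-P)U|^2,
\]
because $\sum_i|u_i\wedge U|^2$ counts the empty orbitals among the $u_i$.
\end{proof}

\subsection{A gap estimate valid across mergings}

We decompose $U=fS_N+U^\perp$ with $PU^\perp=0$. The scalar function $f\in H_0^1(\Omega_N^n)$ has the symmetry of the tracers.

\begin{proposition}[\textbf{Distance to the ansatz}]\label{prop:gap}\mbox{}\\
There is a nonincreasing function $\theta$ on $(0,\infty]$, with $\theta(s)\to\theta(\infty)=0$ as $s\to\infty$, such that
\[
N\|U^\perp\|_{L^2}^2\le\theta(g_N)\,\cE_N(U),\qquad|PD_jU-(\db_jf)S_N|\le C|U^\perp| .
\]
\end{proposition}

\begin{proof}
We have $D_jU=(\db_jf)S_N+D_jU^\perp$ and $PD_jU^\perp=-(\db_jP)U^\perp$. This gives the second bound, and also $|D_jU^\perp|\le|D_jU|+C|U^\perp|$. Let $u=|U^\perp|$. By \eqref{eq:bog} and the diamagnetic inequality, $\|\nabla u\|^2\le C(\|DU\|^2+\|u\|^2)$.

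Let $0<t<1$. H\"older's inequality and the embedding $H^1(\R^2)\subset L^4$ in the variable $w_i$ give $\int_{|w_i-w_j|<t}u^2\le Ct\|u\|_{H^1}^2$. Outside these sets $|\Delta|^2\omega\ge ct^{n(n-1)}$. Lemma~\ref{lem:weight}(iv) yields
\[
\|u\|^2\le Ct\|u\|^2+C\big(t+t^{-n(n-1)}g_N^{-1}\big)N^{-1}\cE_N(U).
\]
We absorb the first term for small $t$ and then optimize in $t$.
\end{proof}

\section{Threshold states}\label{sec:thr}

For a function on $Y_\pi$, let $\|u\|_R^2=\int_{|\xi|<R}|u|^2\omega_\pi\,d\xi$. Put $\cP_\pi=\bigotimes_{B\in\pi}\cP_{|B|}$, a space of polynomials on $Y_\pi$. If all blocks are singletons, $Y_\pi$ is a point and $\cP_\pi=\C$. We use two known results.

\smallskip\noindent\textbf{(Z)} (\cite{BDR}; \cite[Theorem 3.8(5)]{HR}.) A translation invariant polynomial in $k$ variables lies in $\cP_k$ if and only if it is annihilated by $(\sum_{i\in I}\partial_i)^{|I|(k-|I|)}$ for all $\emptyset\ne I\subsetneq\{1,\dots,k\}$.

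\smallskip\noindent\textbf{(H)} (\cite[Theorem 2.2.3]{Ho}.) On a ball of radius $R$, with $\varphi$ plurisubharmonic, every $\db$-closed $(0,1)$-form $\zeta\in L^2(e^{-\varphi})$ equals $\db v$ for some $v$ with $\int|v|^2e^{-\varphi}\le4eR^2\int|\zeta|^2e^{-\varphi}$.

\smallskip\noindent Since $\log(1+|w_i-w_j|^2)$ is plurisubharmonic, (H) and Lemma~\ref{lem:weight}(i) give a solution with $\|v\|_R\le CR\|\zeta\|_R$.

\subsection{Power counting}

Let $d=\dim Y_\pi\ge1$. An \emph{ordered forest} is a list $T=(e_1,\dots,e_d)$ of edges forming a spanning tree on each block. The differences $t_1,\dots,t_d$ of the $\xi_j$ along these edges are linear coordinates on $Y_\pi$. Let $\rho_i(T)$ be the partition into the components of $\{e_1,\dots,e_{i-1}\}$, and let $c_i$ be the number of pairs that become connected when $e_i$ is added. Set
\[
\varpi_T=\one_{|t_1|\le\dots\le|t_d|}\prod_i(1+|t_i|^2)^{-c_i}.
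\]
On the support of $\varpi_T$, a pair counted by $c_i$ is at distance at most $n|t_i|$. Hence $\varpi_T\le C\omega_\pi$. Conversely, given $\xi$, form the \emph{greedy} forest by adding at each step a shortest admissible edge. A pair counted by $c_i$ is then at distance at least $|t_i|$, so $\omega_\pi(\xi)\le C\varpi_T(\xi)$. Thus $\omega_\pi\asymp\sum_T\varpi_T$.

Monomials in $t$ are orthogonal for $\varpi_T$. Write $h=\sum_\alpha h_{T,\alpha}t^\alpha$ and $I_{T,\alpha}(R)=\int_{|t_d|<R}|t^\alpha|^2\varpi_T$. For some $K\ge1$ and all $h$ holomorphic in $|\xi|<KR$, we obtain
\begin{equation}\label{eq:hepp}
c\|h\|^2_{R/K}\le\sum_{T,\alpha}|h_{T,\alpha}|^2I_{T,\alpha}(R)\le C\|h\|_{KR}^2 .
\end{equation}
Let $\delta_i=\sum_{j\ge i}(\alpha_j+1-c_j)$. Call $(T,\alpha)$ \emph{slow} if all $\delta_i\le0$, and \emph{fast} otherwise. Slow monomials have degree at most $n^2$.

If $\delta_i\ge1$, dilating $t_i,\dots,t_d$ by $R'/R$ shows that
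\begin{equation}\label{eq:fast}
I_{T,\alpha}(R')\ge(R'/R)^2I_{T,\alpha}(R)\qquad\text{for fast $(T,\alpha)$ and }R'\ge R .
\end{equation}
For slow monomials, number the intervals $[0,1),[1,2),[2,4),\dots$ by $0,1,2,\dots$. For $l\in\N_0^d$, let $Q_l$ be the set where each $|t_i|$ lies in the interval numbered $l_1+\dots+l_i$. After rescaling each $t_i$, the sets $Q_l\cap\operatorname{supp}\varpi_T$ have finitely many shapes, all of positive measure. Therefore
\begin{equation}\label{eq:dyadic}
\int_{Q_l}|t^\alpha|^2\varpi_T\asymp4^{\delta_1l_1+\dots+\delta_dl_d}.
\end{equation}
If exactly $z$ of the $\delta_i$ vanish, summation gives, as $R\to\infty$,
\begin{equation}\label{eq:slow}
I_{T,\alpha}(R)\asymp(\log R)^z,\qquad I_{T,\alpha}(2R)-I_{T,\alpha}(R)=o\big((\log R)^z\big).
\end{equation}

\begin{lemma}[\textbf{Functions of slow growth}]\label{lem:slow}\mbox{}\\
An entire function on $Y_\pi$ lies in $\cP_\pi$ if and only if all its fast coefficients vanish.
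\end{lemma}

\begin{proof}
There are $\sum_{j\ge i}c_j$ pairs inside blocks of $\pi$ that cross $\rho_i(T)$. A graph connecting each block of $\pi$ contains at least $d-i+1$ of them. So a generator of $\cP_\pi$ has degree at most $\sum_{j\ge i}(c_j-1)$ in $(t_i,\dots,t_d)$, which says that its monomials are slow.

Conversely, if the fast coefficients of $h$ vanish, then $h$ is a polynomial. Given $\emptyset\ne I\subsetneq B\in\pi$, choose $T$ such that $e_d$ joins the components $I$ and $B\setminus I$. Then $\sum_{i\in I}\partial_i=\pm\partial_{t_d}$, and $h$ has degree less than $c_d=|I||B\setminus I|$ in $t_d$. Now apply (Z) to each block.
\end{proof}

\begin{proposition}[\textbf{Only $\cP_\pi$ can concentrate}]\label{prop:approx}\mbox{}\\
For $0<r<1$ and $R\ge1/r$,
\[
\inf_{p\in\cP_\pi}\|u-p\|_{rR}^2\le Cr\big(\|u\|_R^2+R^2\|\db u\|_R^2\big).
\]
\end{proposition}

\begin{proof}
We first show that, for holomorphic $h$ and $1\le R_1\le R_2$,
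\begin{equation}\label{eq:decay}
\inf_{p\in\cP_\pi}\|h-p\|_{R_1}\le C(R_1/R_2)\|h\|_{R_2}.
\end{equation}
We may assume $R_2\ge K^2R_1$. On the finite dimensional space of polynomials of degree at most $n^2$, the fast coefficients have joint kernel $\cP_\pi$. Apply this to the Taylor polynomial of $h$. We find $p\in\cP_\pi$ such that the slow coefficients of $h-p$ are bounded by a constant times the fast coefficients of $h$ with $|\alpha|\le n^2$. For $R\ge1$, these fast monomials have $I_{T,\alpha}(R)\ge cR^2$, and the slow ones have $I_{T,\alpha}(R)\le CR^2$. By \eqref{eq:hepp} and \eqref{eq:fast},
\[
\|h-p\|_{R_1}^2\le C\sum_{\rm fast}|h_{T,\alpha}|^2I_{T,\alpha}(KR_1)\le C\frac{R_1^2}{R_2^2}\sum_{\rm fast}|h_{T,\alpha}|^2I_{T,\alpha}(R_2/K)\le C\frac{R_1^2}{R_2^2}\|h\|^2_{R_2}.
\]
Now take $R_1=rR$ and $R_2=\sqrt r R$. By (H) there is a holomorphic $h$ with $\|u-h\|^2_{R_2}\le CrR^2\|\db u\|_R^2$, and \eqref{eq:decay} concludes the proof.
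\end{proof}

\subsection{Bound states and their aggregates}

To compute masses we must know where an element of $\cP_k$ carries its norm. Let $\cB_k$ be the space of \emph{bound states}: entire functions on $Y_k$ that belong to $L^2(\omega)$. By \eqref{eq:hepp}--\eqref{eq:slow}, these are the functions all of whose monomials have every $\delta_i<0$. In particular $\cB_k\subset\cP_k$. For example, $\cB_1=\C$ and $\cB_2=0$.

Let $\rho$ be a partition of $\{1,\dots,k\}$ with $s$ blocks, and write $\w=\iota_\rho X+\xi$. Put $\cB_\rho=\bigotimes_{B\in\rho}\cB_{|B|}$. Let $\cL_\rho$ be the span of the \emph{tree functions} $\prod(X_B-X_{B'})^{-1}$, the product running over the edges of a tree with vertex set $\rho$. For $\gamma\in\cL_\rho$, let $\widetilde\gamma(\w)$ be the average of $\gamma((w_{i_B})_{B})$ over all choices $i_B\in B$. Define
\[
\Lambda_\rho(\gamma\otimes p)=\Delta_\rho\,\widetilde\gamma\,p\qquad(p\in\cB_\rho).
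\]
This belongs to $\cP_k$, since connected graphs on the blocks joined by a tree form a connected graph. We also set $\chi_L=\prod_B\chi(\xi_B/L)$ and
\[
\gamma_N(X)=(\log N)^{(1-s)/2}\,\gamma(X)\prod_{\{B,B'\}}(1-\chi)\Big(\frac{X_B-X_{B'}}{\log N}\Big).
\]

\begin{proposition}[\textbf{Structure of $\cP_k$}]\label{prop:struct}\mbox{}\\
One has $\cP_k=\bigoplus_\rho\Lambda_\rho(\cL_\rho\otimes\cB_\rho)$, with each $\Lambda_\rho$ injective. Let $J_N$ multiply the summand $\rho$ by $(\log N)^{(1-|\rho|)/2}$. Then:
\begin{enumerate}
\item[(i)] $\|J_Np\|^2_{r'/\eps}-\|J_Np\|^2_{r/\eps}\to0$ for $p\in\cP_k$ and $0<r<r'$.
\item[(ii)] $\lim_{L\to\infty}\limsup_{N\to\infty}\|J_N\Lambda_\rho(\gamma\otimes p)-\Delta_\rho\gamma_N\chi_Lp\|_{1/\eps}=0$ for $\gamma\in\cL_\rho$, $p\in\cB_\rho$.
\item[(iii)] On the ball of radius $1/\eps$ in the relative positions of the $X_B$, we have $\|\nabla\gamma_N\|_{L^2}\to0$, and $\|\gamma_N\|_{L^2}\asymp1$ if $\gamma\ne0$.
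\end{enumerate}
\end{proposition}

On the level of dimensions, the decomposition is the convolution formula for the Tutte polynomial \cite{KRS}. The residue argument below is standard, see \cite{BV}.

\begin{proof}
\textbf{The decomposition.} For $p\in\cP_k$ let
\[
\tp_\rho p=\lim_{t\to\infty}t^{s-1}(p/\Delta_\rho)(t\iota_\rho X+\xi).
\]
A connected graph has at least $s-1$ edges crossing $\rho$. If it has exactly $s-1$, they form a tree on $\rho$ and the graph connects each block. So the limit exists and lies in $\cL_\rho\otimes\cP_\rho$. For $\rho=\rho_i(T)$, the degree in $X$ equals the degree in $(t_i,\dots,t_d)$. Consequently
\begin{equation}\label{eq:top}
\tp_{\rho_i(T)}p\ne0\iff p\text{ contains a monomial $(T,\alpha)$ with }\delta_i=0 .
\end{equation}
In particular, $\cB_k$ is the joint kernel of the maps $\tp_\rho$ with $|\rho|\ge2$.

Clearly $\tp_\rho\Lambda_\rho$ is the identity. We claim that
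\begin{equation}\label{eq:triang}
\tp_\sigma\Lambda_\rho=0\quad\text{unless $\rho$ refines $\sigma$.}
\end{equation}
Indeed, $\Lambda_\rho(\gamma\otimes\prod p_B)/\Delta=\pm\widetilde\gamma\prod_Bp_B/\Delta(\w_B)$. Dilate the barycenters of $\sigma$ by $t$, at a generic point. If $B$ meets $s_B$ blocks of $\sigma$, its factor is $O(t^{1-s_B})$, and it is $o(t^{1-s_B})$ if $s_B\ge2$. A term of $\widetilde\gamma$ with $s'$ edges crossing $\sigma$ is $O(t^{-s'})$. By connectedness $s'+\sum_B(s_B-1)\ge|\sigma|-1$, which proves \eqref{eq:triang}. Hence the sum is direct.

Given $p\ne0$, take a finest $\rho$ with $\tp_\rho p\ne0$. Then $\tp_\rho p\in\cL_\rho\otimes\cB_\rho$. Otherwise a splitting of one block would have a nonzero top part; since the degrees add up, the corresponding refinement $\sigma$ would have $\tp_\sigma p\ne0$. Subtracting $\Lambda_\rho\tp_\rho p$ cancels $\tp_\rho p$ and otherwise changes only the top parts of coarser partitions. By induction the sum is all of $\cP_k$.

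\smallskip\noindent\textbf{Proof of (i) and (ii).} By \eqref{eq:top} and \eqref{eq:triang}, a monomial of $h=\Lambda_\rho(\gamma\otimes p)$ can have $\delta_i=0$ only if $\rho$ refines $\rho_i(T)$. This forces $i>k-s$. So $z\le s-1$ in \eqref{eq:slow}, which gives (i).

For $s=1$, (ii) and (iii) are immediate, so let $s\ge2$. Let $\Theta$ be the product of $\chi_L$ and the cutoffs in $\gamma_N$. We estimate $\|(1-\Theta)h\|_{1/\eps}^2$ monomial by monomial, on the set where $T$ is greedy. Monomials with $z<s-1$ contribute $O((\log N)^{s-2})$. If $z=s-1$, then $\rho_{k-s+1}(T)=\rho$, and $\delta_i<0$ exactly for $i\le k-s$. Where $\Theta\ne1$ we have either $|t_{k-s}|\ge cL$ (possible only if $s<k$) or $|t_{k-s+1}|\le3\log N$. By \eqref{eq:dyadic} these regions contribute at most
\[
o_{L\to\infty}(1)\,(\log N)^{s-1}+C(\log\log N)(\log N)^{s-2}.
\]
Let $\gamma^*$ be the sum of the moduli of all tree functions. On the support of $\Theta$ we have $|\widetilde\gamma-\gamma|\le CL\gamma^*/\log N$. The integral of $(\gamma^*)^2$ over relative distances in $[1,C/\eps]$ is $O((\log N)^{s-1})$, and $|\Delta_\rho|^2\omega\le C\omega_\rho$. This proves (ii).

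\smallskip\noindent\textbf{Proof of (iii).} The upper bounds follow from the same integral, since a derivative gains a factor $1/\log N$. A nonzero $\gamma$ has negative degree, so it has a pole on some hyperplane $X_B=X_{B'}$. The pole is simple, and the residue is a nonzero combination of tree functions with one vertex fewer. Iterating, we find tree coordinates in which $t_1\cdots t_{s-1}\gamma$ is holomorphic in the ratios $t_i/t_{i+1}$ and nonzero where these vanish. Integration over $C\log N\le|t_1|$, $|t_i|\le c|t_{i+1}|$, $|t_{s-1}|\le c/\eps$ gives the lower bound.
\end{proof}

From now on we pass to a subsequence along which $\langle J_Np,J_Np'\rangle_{1/\eps}$ converges for all $p,p'\in\cP_k$ and $k\le n$. By Proposition~\ref{prop:struct} and Lemma~\ref{lem:weight}(ii), the limit is a permutation invariant inner product. The summands are orthogonal, because the approximants in (ii) have disjoint supports. On each summand it is the product of an inner product on $\cL_\rho$ with that of $L^2(\omega_\rho)$. The limiting eigenvalues will not depend on the subsequence, so no generality is lost. We extend the inner product and $J_N$ to $\cP_\pi$ by tensor products. By (i),
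\begin{equation}\label{eq:iso}
\|J_Np\|_{r/\eps}\to|p|\qquad\text{for all }p\in\cP_\pi\text{ and }r>0 .
\end{equation}

\section{Compactness near mergings}\label{sec:prof}

\subsection{Profiles}

Call a sequence $f_N\in H^1_0(\Omega_N^n)$ \emph{bounded} if $\int(|f_N|^2+N|\db f_N|^2)\,\omega\le C$. No symmetry is assumed for now. For each partition $\pi$ of $\{1,\dots,n\}$ put
\[
u_N(x,\xi)=\eps^{-|\pi|}(f_N/\Delta_\pi)(\iota_\pi x/\eps+\xi),\qquad d\mu_\pi=e^{-\beta|\iota_\pi x|^2}dx .
\]
We say that $(f_N)$ has \emph{profile} $F=(F_\pi)_\pi$, with $F_\pi:\C^\pi\to\cP_\pi$, if for every $\pi$ and every compact $\mathcal K\subset\C^\pi_\ne$,
\begin{equation}\label{eq:profile}
\lim_{r\to0}\limsup_{N\to\infty}\int_{\mathcal K}\|u_N(x,\cdot)-J_NF_\pi(x)\|^2_{r/\eps}\,dx=0 .
\end{equation}
By \eqref{eq:iso} the profile is unique and linear in the sequence. It is equivariant under permutations, which act on the family $(\Delta_\pi F_\pi)_\pi$ by relabeling variables and partitions.

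\begin{proposition}[\textbf{No loss of mass}]\label{prop:compact}\mbox{}\\
Every bounded sequence has a subsequence with a profile. If a bounded sequence has profile $F$, then $F_\pi\in H^1_0(\Omega^\pi;\cP_\pi)$ and, for every continuous $V$,
\begin{equation}\label{eq:massconv}
\int V(\eps\w)|f_N|^2\omega\,d\mu\to\sum_\pi\int V(\iota_\pi x)|F_\pi|^2d\mu_\pi .
\end{equation}
\end{proposition}

\begin{proof}
After extraction, the images of $|f_N|^2\omega\,d\w$ and $N|\db f_N|^2\omega\,d\w$ under $\w\mapsto\eps\w$ converge weakly to finite measures $\nu$ and $\nu'$ on $\overline\Omega{}^n$.

\smallskip\noindent\textbf{Existence.} Fix $\pi$, an open set $O\Subset\C^\pi_\ne$, and $r_0$ so small that different blocks stay at distance at least $c/\eps$ for $x\in O$ and $|\xi|<r_0/\eps$. By Lemma~\ref{lem:weight}(ii),
\[
\int_O\big(\|u_N\|^2_{r_0/\eps}+\|\db_xu_N\|^2_{r_0/\eps}+\eps^{-2}\|\db_\xi u_N\|^2_{r_0/\eps}\big)\,dx\le C .
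\]
For $r<r_0$, let $J_NF_{N,r}(x)$ be the orthogonal projection of $u_N(x,\cdot)$ onto $\cP_\pi$ for the norm $\|\cdot\|_{r/\eps}$. This projection commutes with $\db_x$. By \eqref{eq:iso}, $F_{N,r}$ and $\db_xF_{N,r}$ are bounded in $L^2(O)$. So $F_{N,r}$ is bounded in $H^1_{\rm loc}(O)$, and along a subsequence it converges in $L^2_{\rm loc}(O)$ to some $F_r$, for all rational $r$. Proposition~\ref{prop:approx} gives
\[
\limsup_N\int_O\|u_N-J_NF_{N,r}\|^2_{r/\eps}\,dx\le Cr .
\]
Using this for $r'<r$ as well, we get $\|F_r-F_{r'}\|_{L^2(O)}^2\le Cr$. Thus $F_r$ has a limit $F_\pi$ as $r\to0$, and \eqref{eq:profile} holds for $\mathcal K\subset O$. A diagonal argument exhausts $\C^\pi_\ne$.

\smallskip\noindent\textbf{Mass.} Test $\nu$ against $\phi(x)\one_{|\eps\xi|<r}$ with $\phi\in C_c(\C^\pi_\ne)$, avoiding countably many $r$, and let $r\to0$. By \eqref{eq:profile}, \eqref{eq:iso} and Lemma~\ref{lem:weight}(ii), the restriction of $\nu$ to $\iota_\pi\C^\pi_\ne$ is the image of $|F_\pi|^2dx$. These sets partition $\C^n$, which proves \eqref{eq:massconv}. In particular, $F_\pi\in L^2$ and $F_\pi$ is supported in $\overline\Omega{}^\pi$.

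\smallskip\noindent\textbf{Regularity.} Lower semicontinuity gives $\int_O|\db F_\pi|^2\le n\,\nu'(\C^n)$ for every $O$. So $\db F_\pi\in L^2(\C^\pi_\ne)$. Cut off a $t$-neighborhood of the diagonals. The gradient of the cutoff is bounded in $L^2_{\rm loc}$ and its support shrinks to a null set, so its product with $F_\pi$ tends to $0$ in $L^1$. Hence $\db F_\pi\in L^2(\C^\pi)$ as a distribution. Plancherel's theorem gives $F_\pi\in H^1(\C^\pi)$, and the support condition gives $F_\pi\in H_0^1(\Omega^\pi)$.
\end{proof}

\subsection{Absence of molecules}

\begin{lemma}[\textbf{Pauli principle or repulsion}]\label{lem:nomol}\mbox{}\\
Let $(f_N)$ be bounded with profile $F$, and let $\mathcal N=\{\min_{i<j}|w_i-w_j|\le1\}$. Assume that the $f_N$ are antisymmetric, or that $\log N\int_{\mathcal N}|f_N|^2\omega\to0$. Then $F_\pi=0$ unless all blocks of $\pi$ are singletons.
\end{lemma}

\begin{proof}
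In the first case, $F_\pi(x)$ is antisymmetric in the variables of each block. For $k\ge2$, elements of $\cP_k$ have degree less than $\binom k2$, so none is antisymmetric except $0$.

In the second case, let $\vartheta=\prod_{i<j}(1-\chi)(2(w_i-w_j))$ and $u=\vartheta f_N/\Delta$. On the support of $\vartheta$ we have $\omega\asymp|\Delta|^{-2}$. Write $\db_1u=h_1+h_2$, where $h_1=\vartheta\,\db_1f_N/\Delta$. Then
\[
\|h_1\|^2_{L^2}\le C\eps^2,\qquad\|h_2\|^2_{L^2}\le C\int_{\mathcal N}|f_N|^2\omega .
\]
Fix $w_2,\dots,w_n$. As a function of $w_1$, $h_2$ is supported in a set of bounded area. On $\Omega_N$ we have $u=\mathsf k*(h_1+h_2)$, with $\mathsf k(w)=\one_{|w|<2/\eps}/(\pi w)$. Young's inequality, with $\mathsf k$ split at $|w|=1$ for the second bound, gives
\[
\|\mathsf k*h_1\|_{L^4}\le C\eps^{-1/2}\|h_1\|_{L^2},\qquad\|\mathsf k*h_2\|_{L^2}\le C\|h_2\|_{L^2}+C\sqrt{\log N}\,\|h_2\|_{L^1}.
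\]
Applying H\"older's inequality and integrating over $w_2,\dots,w_n$, we obtain
\[
\int_{|w_1-w_2|<r/\eps}|f_N|^2\omega\le Cr+C\log N\int_{\mathcal N}|f_N|^2\omega .
\]
The same holds for any pair. So the limit measure in \eqref{eq:massconv} does not charge the diagonals.
\end{proof}

\section{Effective masses and the limiting energy}\label{sec:mass}

\subsection{The cell problem}

Let $g<\infty$, and let $\sD$ be $\sD^N$ with $g,\kappa$ in place of $g_N,\kappa_N$. We extend a function $\eta:Y_k\to\bigwedge^k\ell^2$ to $\C^k$ by $\eta(X+\xi)=\cW_X\eta(\xi)$. By \eqref{eq:weyl}, $S$ is of this form. A \emph{field} is a family $(\tau_j,\tau_j')_{j\le k}$ of functions on $Y_k$ with values in $\bigwedge^k\ell^2\oplus\bigwedge^{k+1}\ell^2$. We extend it in the same way, with the extra phase $e^{-i\operatorname{Im}(X\bar\xi_j)}$ on $\tau'_j$. Then $\sD$ maps extended functions to extended fields, and on $Y_k$ it reads
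\[
\sD_j\eta=\Big(\sqrt{\tfrac2m}\,\big(\db_j+\tfrac12\xi_j-\tfrac1k\sa\big)\eta,\ \sqrt{\tfrac g\pi}\,\kappa(\xi_j)\wedge\eta\Big).
\]
The formal adjoint is compatible with the extension in the same way.

We give $\sD$ its maximal domain in $L^2(Y_k)$. \emph{Test functions}, that is smooth compactly supported functions with finitely many nonzero coordinates, form a core. To see this, cut off in $\xi$, apply $\chi(\mathsf n/R)$ where $\mathsf n$ is the total oscillator number, and mollify in $\xi$. The commutator of $\chi(\mathsf n/R)$ with $\sa$ has norm $O(R^{-1/2})$.

For scalar functions $\zeta_1,\dots,\zeta_k$, let $\sigma(\zeta)$ be the field $(\sqrt{2/m}\,\zeta_jS,0)_j$. For $p\in\cB_k$ put $\sigma_p=\sigma(p/k,\dots,p/k)$. Let $\tau_p$ be the projection of $\sigma_p$ onto the orthogonal complement of $\operatorname{Ran}\sD$. The \emph{mass operator} on $\cB_k\subset L^2(\omega)$ is defined by
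\begin{equation}\label{eq:mass}
\langle p,2\sM^{-1}p\rangle=\|\tau_p\|^2=\inf_\eta\|\sigma_p+\sD\eta\|_{L^2(Y_k)}^2 .
\end{equation}
Taking $\eta=0$ gives $\sM\ge km$.

The form \eqref{eq:mass} is positive definite. Indeed, for a test function $\eta$, apply Proposition~\ref{prop:gap} with $N'=\infty$ to $U=\phi(X)pS+\db\phi(X)\,\eta$, cut off at large $\xi$. Up to terms containing $\db^2\phi$, we have $\sD U=\db\phi\,(\sigma_p+\sD\eta)$ and $\sum_j\db_jf=\db\phi\,p$. Dilating $\phi$ makes those terms negligible and gives $\|p\|\le C\|\sigma_p+\sD\eta\|$.

For $k=1$, $\eta=(\eta_0,\eta_1,\dots)$ is a single vector and $S=(1,0,\dots)$. Only $\eta_1$ can lower the norm, so
\begin{equation}\label{eq:mstar}
\frac2{\sM}=\min_{\eta_1\in\C}\Big(\frac2m|1-\eta_1|^2+\frac g\pi|\eta_1|^2\Big)=\frac2{m+2\pi/g}.
\end{equation}

For $g=\infty$ we set $\sM=km$ on $\cB_k$. In both cases we extend $\sM$ to $\cP_k$ by additivity: on the summand $\cL_\rho\otimes\cB_\rho$, it is the sum of the mass operators of the blocks. It is self-adjoint and commutes with permutations. We define the $M_{k,a}$ as its eigenvalues on the symmetric part of $\cP_k$. Since $\cB_2=0$, \eqref{eq:mstar} gives $M_{1,1}=m_*$ and $M_{2,1}=2m_*$.

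\subsection{Oscillating test fields}

Still with $g<\infty$, fix a partition $\rho$ of $\{1,\dots,n\}$, a number $L$, and eigenvectors $p_B\in\cB_{|B|}$ of $\sM$ with eigenvalues $M_B$. Call $\Gamma_N\in C_c^\infty(\Omega_N^\rho)$ a \emph{slow amplitude} if it is bounded in $L^2$, if $\nabla\Gamma_N\to0$ in $L^2$, and if all $|X_B-X_{B'}|$ tend to infinity uniformly on its support. Given $B\in\rho$ with $|B|=k$, and a function or field $\psi$ on $Y_k$, set
\begin{equation}\label{eq:implant}
\cI_N\psi(\w)=\Gamma_N(X)\ \psi(\w_B)\wedge\bigwedge_{B'\ne B}(\chi_Lp_{B'}S)(\w_{B'}).
\end{equation}
These maps $L^2(Y_k)\to L^2(\C^n)$ are bounded uniformly in $N$ and $L$.

We say that $U_N=f_NS_N+U_N^\perp$ has \emph{bounded energy} if $\|U_N\|+\cE_N(U_N)\le C$. By Proposition~\ref{prop:gap}, $(f_N)$ is then bounded and $\|U_N^\perp\|\le C\eps$. The profile of $U_N$ means that of $f_N$.

\begin{lemma}[\textbf{Averaging over a bound state}]\label{lem:cell}\mbox{}\\
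If $U_N$ has bounded energy, then, with inner products in $L^2(\mu)$,
\[
\eps^{-1}\big\langle\cI_N\tau_{p_B},(\sD^N_jU_N)_{j\in B}\big\rangle=\frac2{M_B}\,\eps^{-1}\sum_{j\in B}\big\langle\cI_N(p_BS),(\db_jf_N)S\big\rangle+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}(iii), $\eps^{-1}\sD^NU_N=\sigma(\eps^{-1}\db f_N)+\eps^{-1}\sD U_N^\perp+o(1)$ in $L^2$, and both terms are bounded. Up to $o(1)$, the density of $\mu$ can be evaluated at $\iota_\rho X$ and absorbed in $\Gamma_N$. So we may use Lebesgue measure.

For a sequence $Z_N$ bounded in $L^2$, there are a subsequence and $Z\in L^2(Y_k)$ with $\langle\cI_N\psi,Z_N\rangle\to\langle\psi,Z\rangle$ for all $\psi$. We call $Z$ the cell limit. It suffices to prove the claim along subsequences on which the cell limits below exist.

\smallskip\noindent\textbf{The orthogonal part.} For a test field $\psi$, we have $\sum_{j\in B}\sD_j^*\cI_N\psi_j=\cI_N\sD^*\psi+o(1)$ in $L^2$. Indeed, the extra terms contain either $\nabla\Gamma_N$ or the contraction of $S(\w_{B'})$ with $\kappa(w_j)$, and both tend to $0$. Hence, if $\eta$ is the cell limit of $\eps^{-1}U_N^\perp$, the cell limit of $\eps^{-1}(\sD_jU_N^\perp)_{j\in B}$ is $\sD\eta$. It is orthogonal to $\tau_{p_B}$.

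\smallskip\noindent\textbf{The parallel part.} By \eqref{eq:factor} and the asymptotic orthogonality of the spaces $L(\w_{B'})$, $B'\in\rho$, the cell limit of $\eps^{-1}(\db_jf_N)S$ has the form $\zeta_jS$ with $\zeta_j\in L^2(\omega)$. For scalar $\psi\in C_c^\infty(Y_k)$,
\[
\int\bar\psi\,\zeta_j\,d\xi=\pm\lim_N\eps^{-1}\int\overline{\Gamma_N(X)\psi(\xi_B)}\prod_{B'\ne B}(\chi_L\bar p_{B'}\omega)(\xi_{B'})\ \db_j(f_N/\Delta_\rho)\,d\w .
\]
On the support of the integrand, $\eps^{-1}\db(f_N/\Delta_\rho)$ is bounded in $L^2$. Since $\nabla\Gamma_N\to0$, integration by parts shows that $\db_i\zeta_j=\db_j\zeta_i$ for $i,j\in B$. The $\zeta_j$ are translation invariant, so $h=\sum_j\zeta_j$ is holomorphic. Thus $h\in\cB_k$, and $\zeta'=(\zeta_j-h/k)_j$ is a closed $(0,1)$-form on $Y_k$.

By (H), solve $\db v_R=\zeta'$ on the ball of radius $2R$ with $\|v_R\|_{2R}\le CR$. Then
\[
\db\big(\chi(\cdot/R)v_R\big)=\chi(\cdot/R)\zeta'+v_R\,\db\big(\chi(\cdot/R)\big)
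\]
tends weakly to $\zeta'$ in $L^2(\omega)$, since the last term is bounded and escapes to infinity. As $\sD(vS)=\sigma(\db v)$, the field $\sigma(\zeta')$ lies in the closure of $\operatorname{Ran}\sD$.

The left side of the claim therefore tends to $\langle\tau_{p_B},\sigma_h\rangle=\langle\tau_{p_B},\tau_h\rangle=2\langle p_B,h\rangle/M_B$. So does the right side, by the definition of $h$.
\end{proof}

\subsection{The limiting energy}

Now let $g\in(0,\infty]$. With $\sM_A$ the mass operator of the block $A$, define
\[
Q(G,F)=\sum_\pi\sum_{A\in\pi}\int\big\langle\db_{x_A}G_\pi,\,2\sM_A^{-1}\db_{x_A}F_\pi\big\rangle\,d\mu_\pi,\qquad Q(F)=Q(F,F).
\]
Let $\mathscr G=\bigoplus_\pi C_c^\infty(\Omega^\pi\cap\C^\pi_\ne;\cP_\pi)$. It is dense in $\bigoplus_\pi H_0^1(\Omega^\pi;\cP_\pi)$, because the diagonals have codimension two.

\begin{proposition}[\textbf{Corrected trial states}]\label{prop:energy}\mbox{}\\
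For $G\in\mathscr G$ and $\delta>0$ there is a sequence $V_N$ of bounded energy and profile $G$ such that
\begin{equation}\label{eq:tartar}
\limsup_N|\cE_N(V_N,U_N)-Q(G,F)|\le\delta\limsup_N\cE_N(U_N)^{1/2}
\end{equation}
for every (sub)sequence $U_N$ of bounded energy and profile $F$. If $G_\pi=0$ except for the partition into singletons, then $V_N$ vanishes on $\mathcal N$.
\end{proposition}

\begin{proof}
By linearity, we may assume that $G$ has a single component $G_\pi=\phi(x)\bp$, where
\[
\bp=\prod_{A\in\pi}\Lambda_{\rho_A}\Big(\gamma^A\otimes\prod_{B\in\rho_A}p_B\Big),\qquad\sM p_B=M_Bp_B .
\]
Here $\rho_A$ is a partition of $A$, and we let $\rho$ be the union of the $\rho_A$. Put $M_A=\sum_{B\in\rho_A}M_B$, so that $\sM_A\bp=M_A\bp$. Introduce the centers of mass $Z_A=\sum_{B\in\rho_A}M_BX_B/M_A$, and set
\[
v_N=\eps^{|\pi|}\phi(\eps Z)\,\chi(\eps\xi/r_0)\,\Delta_\pi\,J_N\bp,\qquad\xi\in Y_\pi .
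\]
For small $r_0$, this is supported in $\Omega_N^n$, in a region where the blocks of $\pi$ are at distance at least $c/\eps$. By \eqref{eq:iso}, its mass concentrates at $\eps\xi=0$, and it has profile $G$. Let $v_{N,A}$ be $v_N$ with $\phi$ replaced by $\db_{x_A}\phi$. The derivative of the cutoff is negligible by \eqref{eq:iso}, so
\begin{equation}\label{eq:dv}
\eps^{-1}\db_jv_N=\frac{M_B}{|B|M_A}\,v_{N,A}+o(1)\quad\text{in }L^2(\omega),\qquad j\in B\in\rho_A .
\end{equation}

\smallskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:step1}
q_N:=\sum_{A\in\pi}\frac2{M_A}\,\eps^{-1}\sum_{j\in A}\int\overline{v_{N,A}}\ \db_jf_N\ \omega\,d\mu\ \longrightarrow\ Q(G,F).
\end{equation}
By concentration and Lemma~\ref{lem:weight}(ii), for each small fixed $r$ the term indexed by $A$ equals
\[
\frac2{M_A}\int\big\langle\db_{x_A}\phi(x)J_N\bp,\ \db_{x_A}u_N\big\rangle_{r/\eps}\,d\mu_\pi+o(1).
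\]
Integrate by parts in $x_A$, use \eqref{eq:profile} and \eqref{eq:iso}, and let $r\to0$.

\smallskip\noindent\textbf{Step 2: $g=\infty$.} Take $V_N=v_NS_N$, so that $\cE_N(V_N,U_N)=\frac{2N}m\sum_j\langle(\db_jv_N)S_N,PD_jU_N\rangle$. By Proposition~\ref{prop:gap}, $\eps^{-1}\|PD_jU_N-(\db_jf_N)S_N\|\to0$. Since $M_B=|B|m$, \eqref{eq:dv} gives $\cE_N(V_N,U_N)=q_N+o(1)$.

\smallskip\noindent\textbf{Step 3: $g<\infty$.} For $B\in\rho_A$, let $\cI_N^B$ be the map \eqref{eq:implant} with amplitude
\[
\Gamma_N(X)=\pm\eps^{|\pi|}(\db_{x_A}\phi)(\eps Z)\,\chi(\eps\xi'/r_0)\prod_{A'\in\pi}\gamma_N^{A'}(X),
\]
where $\xi'$ is the $Y_\pi$-component of $\iota_\rho X$. This is a slow amplitude by Proposition~\ref{prop:struct}(iii). By Proposition~\ref{prop:struct}(ii) and \eqref{eq:factor}, for the right choice of sign,
\begin{equation}\label{eq:shape}
\lim_{L\to\infty}\limsup_{N\to\infty}\|v_{N,A}S-\cI_N^B(p_BS)\|=0 .
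\end{equation}
Given $\delta'>0$, choose test functions $\eta_B$ with $\|\sigma_{p_B}+\sD\eta_B-\tau_{p_B}\|\le\delta'$. Put
\[
\widehat V_N=v_NS+\eps\sum_{A\in\pi}\sum_{B\in\rho_A}\frac{M_B}{M_A}\,\cI_N^B\eta_B ,
\]
and let $V_N$ be its projection onto $\bigwedge^n\C^{N'}$. The corrector is supported in $\Omega_N^n$ and is $O(\eps)$ in $L^2$, so $V_N$ has profile $G$.

For $j\in B$ we have $\sD_j\cI_N^B\eta_B=\cI_N^B\sD_j\eta_B+o(1)$. For $B'\ne B$, the term $\sD_j\cI_N^{B'}\eta_{B'}$ involves only derivatives of $\Gamma_N$ and $\chi_L$, because $\sD_j(p_BS)=0$. Together with \eqref{eq:dv} and \eqref{eq:shape}, this shows that for large $L$
\[
\limsup_N\Big\|\eps^{-1}(\sD_j\widehat V_N)_{j\in B}-\frac{M_B}{M_A}\,\cI_N^B\tau_{p_B}\Big\|\le C\delta' .
\]
Up to the factor $\sqrt{g_N/g}\to1$ in the second components, $\sD^NV_N$ is the projection of $\sD\widehat V_N$ onto the exterior powers of $\C^{N'}$. So $V_N$ has bounded energy, and the projection can be dropped when pairing with $\sD^NU_N$. Lemma~\ref{lem:cell}, \eqref{eq:shape} and Proposition~\ref{prop:gap} now give
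\[
\limsup_N|\cE_N(V_N,U_N)-q_N|\le C\delta'\limsup_N\cE_N(U_N)^{1/2}.
\]
With \eqref{eq:step1} this proves \eqref{eq:tartar}. The last assertion is clear from the construction.
\end{proof}

Taking $U_N=V_N$ in \eqref{eq:tartar} gives
\begin{equation}\label{eq:limsup}
\limsup_N\cE_N(V_N)\le Q(G)+O(\delta).
\end{equation}
Next use $\cE_N(U_N)\ge2\operatorname{Re}\cE_N(V_N,U_N)-\cE_N(V_N)$, let $\delta\to0$, and let $G\to F$ in $H^1$. For every sequence of bounded energy and profile $F$ we obtain
\begin{equation}\label{eq:liminf}
\liminf_N\cE_N(U_N)\ge Q(F).
\end{equation}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:mol}}

Let $\mathfrak K$ be the subspace of $\bigoplus_\pi L^2(\Omega^\pi,\mu_\pi;\cP_\pi)$ with the symmetry of the tracers. For Theorem~\ref{thm:main}, keep only the partition into singletons. Let $H_\infty$ be the operator on $\mathfrak K$ given by the form
\[
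Q(F)+\sum_\pi\int W(\iota_\pi x)|F_\pi|^2d\mu_\pi,\qquad F_\pi\in H^1_0 .
\]

\smallskip\noindent\textbf{Identification.} Multiply $F_\pi$ by $e^{-\beta|\iota_\pi x|^2/2}$. By \eqref{eq:bog}, a block of size $k$ then has kinetic energy $T_{k,\sM}$. For the partition into singletons $\Delta_\pi=\Delta$, so the symmetry is reversed. Hence $H_\infty\cong\Heff$ in the setting of Theorem~\ref{thm:main}.

For bosons without repulsion, we keep one partition from each orbit of the permutation group and impose invariance under its stabilizer. Permutations inside a block select the symmetric part of $\cP_k$. Exchanging two blocks of size $k$ multiplies $\Delta_\pi$ by $(-1)^{k^2}=(-1)^k$. Diagonalizing $\sM$ gives $H_\infty\cong\Hmol$.

\smallskip\noindent\textbf{Upper bound.} Take orthonormal $G^1,\dots,G^\ell\in\mathscr G\cap\mathfrak K$, close in $H^1$ to the first $\ell$ eigenfunctions of $H_\infty$. Let $V_N^a$ be given by Proposition~\ref{prop:energy}. (Anti)symmetrizing them preserves their profiles and does not increase their energies. The term with $\lambda_N$ vanishes on them.

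Along any subsequence where the limits exist, the matrix $\lim\cE_N(V_N^a,V_N^{a'})-Q(G^a,G^{a'})$ is nonnegative by \eqref{eq:liminf}. Its diagonal is $O(\delta)$ by \eqref{eq:limsup}, so the whole matrix is $O(\delta)$. Norms and potential energies of linear combinations converge by \eqref{eq:massconv}. The min-max principle gives $\limsup E_\ell(H_N)\le E_\ell(H_\infty)$.

\smallskip\noindent\textbf{Lower bound.} Let $U_N^1,\dots,U_N^\ell$ be the first $\ell$ orthonormal eigenfunctions, along a subsequence realizing $\liminf E_\ell(H_N)$. By the upper bound and \eqref{eq:form}, they have bounded energy and $\lambda_N\int_{\mathcal N}|U_N^a|^2\le C$. After extraction they have profiles $F^a$. These lie in $\mathfrak K$, by equivariance and Lemma~\ref{lem:nomol}. By \eqref{eq:massconv}, applied to linear combinations, they are orthonormal. By \eqref{eq:massconv} and \eqref{eq:liminf}, every unit vector in their span has energy at most $\liminf E_\ell(H_N)$. Hence $E_\ell(H_\infty)\le\liminf E_\ell(H_N)$.

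\smallskip\noindent\textbf{Eigenfunctions.} The $F^a$ are orthonormal and have energies at most $E_a(H_\infty)$, so by induction they are eigenfunctions. In the setting of Theorem~\ref{thm:main}, \eqref{eq:profile} says that $\eps^{-n}(f^\ell_N/\Delta)(\cdot/\eps)\to F^\ell$ in $L^2_{\rm loc}$ away from the diagonals. There $|\Delta||S_N|\to1$. No mass accumulates on the diagonals, and $U_N^\perp\to0$. This is the claimed convergence, with $\widetilde\Phi=\pm e^{-\beta|\by|^2/2}F^\ell$. \qed

\section{Applications}\label{sec:app}

\subsection{Bosonic tracers}

Let $e_1\le e_2\le\cdots$ be the Dirichlet eigenvalues of the Laplacian on $\Omega$. For $W=0$, $q=1$ and $\lambda_N=0$, the upper bound of \cite[Corollary 5.2]{LLR} tends to $(e_1+\dots+e_n)/2m$.

\begin{corollary}[\textbf{The ground state is not a Fermi gas}]\label{cor:false}\mbox{}\\
Consider $n\ge2$ bosonic tracers with $W=0$, $q=1$ and $\lambda_N=0$. For every $g\in(0,\infty]$,
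\[
\lim_NE_1(H_N)<\frac{e_1+\dots+e_n}{2m_*}.
\]
If $g=\infty$, the limit equals $e_1/(2nm)$.
\end{corollary}

\begin{proof}
Put $\lfloor n/2\rfloor$ molecules of size two, and possibly one single tracer, in the lowest mode. This costs less than $ne_1/(2m_*)$. If $g=\infty$, every molecule costs at least $e_1/(2nm)$. A single molecule of size $n$ attains this value, and it exists because $1\in\cP_n$.
\end{proof}

The condition $\lambda_N/\log N\to\infty$ has the right order. For $n=2$, the trial states of Proposition~\ref{prop:energy} have mass $O(1/\log N)$ on $\mathcal N$. So the conclusion of Theorem~\ref{thm:mol} persists for $n=2$ whenever $\lambda_N=o(\log N)$.

\subsection{A trapping potential for the bath}

Let $V$ be continuous, bounded and nondecreasing on $[0,\infty)$. Assume that $V(1)>0$ and that $V=0$ on $[0,r_V]$, with $r_\Omega<r_V<1$. Let $1\ll t_N\ll N$ and put $\epsilon_k=t_N\langle\varphi_k,V(|\cdot|)\varphi_k\rangle$.

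\begin{corollary}[\textbf{Removing the orbital cutoff}]\mbox{}\\
In the setting of either theorem, the bottom of the spectrum of
\[
H_N+t_N\sum_{k=1}^NV(|z_k|)-\sum_{k<N+n}\epsilon_k\qquad\text{on }\ L^2_{\rm sym/asym}(\Omega^n)\otimes\textstyle\bigwedge^N\LLL
\]
has the same limit as $E_1(H_N)$.
\end{corollary}

\begin{proof}
The trap is diagonal in the $\varphi_k$, with nondecreasing eigenvalues $\epsilon_k\ge0$. Restricting the bath to $\LLL_{N+n}$ gives the upper bound.

For the lower bound, we may replace $g_N$ by $\min(g_N,N)$. Take $N'=\lfloor r^2N\rfloor$ with $r_\Omega<r<r_V$. Dropping the orbitals $k\ge N'$ from the interaction, and the orbitals $k<N'$ from the trap, causes an exponentially small error. The number $n'$ of holes among the first $N'$ orbitals is then conserved, and the trap energy is at least $\sum_{k<N+n'}\epsilon_k-o(1)$.

If $n'=n$, what remains is the form \eqref{eq:form} with this value of $N'$, to which our proof applies. If $n'>n$, the energy is at least $\epsilon_{N+n}-C\to\infty$. If $n'<n$, at least one of the orbitals $u_i$ in the proof of Lemma~\ref{lem:weight}(iv) is always empty. The proof of Proposition~\ref{prop:gap} then applies with $P=0$, and the energy is at least $cN-Ct_N\to\infty$.
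\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Y. Aharonov and A. Casher, Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field, \emph{Phys. Rev. A} 19 (1979), 2461--2462.

\bibitem{ASW} D. Arovas, J. R. Schrieffer and F. Wilczek, Fractional statistics and the quantum Hall effect, \emph{Phys. Rev. Lett.} 53 (1984), 722--723.

\bibitem{BDR} C. de Boor, N. Dyn and A. Ron, On two polynomial spaces associated with a box spline, \emph{Pacific J. Math.} 147 (1991), 249--267.

\bibitem{BV} M. Brion and M. Vergne, Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 715--741.

\bibitem{He} K. Hepp, Proof of the Bogoliubov--Parasiuk theorem on renormalization, \emph{Comm. Math. Phys.} 2 (1966), 301--326.

\bibitem{HR} O. Holtz and A. Ron, Zonotopal algebra, \emph{Adv. Math.} 227 (2011), 847--894.

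\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{KH} C. Kallin and B. I. Halperin, Excitations from a filled Landau level in the two-dimensional electron gas, \emph{Phys. Rev. B} 30 (1984), 5655--5668.

\bibitem{KRT} M. Konvalinka, M. Reineke and V. Tewari, Divisors on complete multigraphs and Donaldson--Thomas invariants of loop quivers, arXiv:2111.07071.

\bibitem{KRS} W. Kook, V. Reiner and D. Stanton, A convolution formula for the Tutte polynomial, \emph{J. Combin. Theory Ser. B} 76 (1999), 297--300.

\bibitem{LLR} G. Lambert, D. Lundholm and N. Rougerie, Quantum statistics transmutation via magnetic flux attachment, arXiv:2201.03518.

\bibitem{LNWK} Q. Li, P. A. Nosov, T. Wang and E. Khalaf, Bound states of anyons: a geometric quantization approach, arXiv:2603.24701.

\bibitem{LR} D. Lundholm and N. Rougerie, Emergence of fractional statistics for tracer particles in a Laughlin liquid, \emph{Phys. Rev. Lett.} 116 (2016), 170401.

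\bibitem{MMC} A. Mu\~noz de las Heras, E. Macaluso and I. Carusotto, Anyonic molecules in atomic fractional quantum Hall liquids: a quantitative probe of fractional charge and anyonic statistics, \emph{Phys. Rev. X} 10 (2020), 041058.

\bibitem{MT} F. Murat and L. Tartar, H-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{PS} A. Postnikov and B. Shapiro, Trees, parking functions, syzygies, and deformations of monomial ideals, \emph{Trans. Amer. Math. Soc.} 356 (2004), 3109--3142.

\bibitem{Re} M. Reineke, Degenerate cohomological Hall algebra and quantized Donaldson--Thomas invariants for $m$-loop quivers, \emph{Doc. Math.} 17 (2012), 1--22.

\bibitem{RRT} M. Reineke, B. Rhoades and V. Tewari, Zonotopal algebras, orbit harmonics, and Donaldson--Thomas invariants of symmetric quivers, arXiv:2207.11861.

\end{thebibliography}

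\end{document}
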